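\documentclass[aps,prd,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Exact wall-velocity dependence and sharp bounds for the backreaction force of cosmological bubble expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total backreaction force on a steadily expanding bubble equals the pressure difference $p_O-p_N$ between the bubble center and the unperturbed plasma. Its dependence on the wall velocity $v_w$ has so far been described by non-relativistic expansions and numerical fits. In this paper, we write this force exactly as an explicit function of $v_w$ plus two terms of known sign, for any barotropic equation of state and for planar, cylindrical, and spherical walls. For a spherical bubble this gives $(p_O-p_N)/(e_N-e_O)>cv_w^2/(c+2v_w)$, where $e$ is the energy density and $c$ is the smallest sound speed in the flow. The bound is sharp at every $v_w$. In the bag model, the force is $\alpha_Nw_Nv_w^2/(v_w+c)^2$ times a factor between $1$ and $3$, which tends to $1$ uniformly in $v_w$ as the strength factor $\alpha_N\to0$. We also prove that the force grows with $v_w$ for deflagrations and for all planar modes, whereas for a spherical bubble with a constant interior sound speed it falls just above the Jouguet velocity. For strong bag-model detonations, the central enthalpy decays as $w_O/w_N\sim\alpha_N^{-(2\sqrt{10}-5)/3}$.
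\end{abstract}
\maketitle

\section{Introduction}

A cosmological first-order phase transition (FOPT) would leave a background of gravitational waves whose spectrum is sensitive to the velocity $v_w$ of the bubble walls~\cite{Hindmarsh,Caprini}. A wall reaches a constant velocity when the reaction of the plasma cancels the force that drives it. Part of this reaction is out-of-equilibrium friction, and part comes from the variation of the temperature around the wall~\cite{Espinosa,KonstandinNo,AGT}.

Wang and Yuwen~\cite{WY} showed that the sum of the two parts, the total backreaction force, can be computed from hydrodynamics alone. Their formula is an integral over the fluid profile, with a separate prescription for each discontinuity. They evaluated it numerically for the bag equation of state (EoS) and fitted its ultra-relativistic limit. The balance with the driving force was later proved analytically for the bag EoS~\cite{LWY} and for two constant sound speeds~\cite{General}.

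How this force depends on $v_w$ is of particular interest at strong coupling, where holographic simulations find it to be linear in the velocity of a slow planar wall~\cite{Bea,Janik}. The most general analytic results that we know of are those of Refs.~\cite{LWY,Strong}. They are expansions in $v_w\ll1$ for deflagrations with constant sound speeds. Recent work has classified the profiles for unequal sound speeds~\cite{Barni} and found obstructions to them for a non-conformal EoS~\cite{Mateos}. To our knowledge, however, no explicit relation between the force and $v_w$ is available at finite velocity, and it is not known when the force determines $v_w$.

In this paper, we derive such a relation, Eq.~\eqref{eq:main}, for any EoS, any wall velocity, and all three expansion modes. It yields the sharp bound~\eqref{eq:lower} and, for a constant sound speed, the closed form~\eqref{eq:closed} with a uniform error estimate. We then find the sign of the slope of the force in $v_w$ for deflagrations, for planar walls, and for spherical Jouguet detonations. Finally, we obtain the weak and strong limits of the ultra-relativistic force, both of which differ from those of the fit in Ref.~\cite{WY}.

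\section{Bubble-fluid system}

We consider a thin wall of constant velocity in flat spacetime, with $D=0,1,2$ for a planar, cylindrical, or spherical geometry. All fields depend on $\xi=r/t$. Away from discontinuities, the total energy-momentum tensor, vacuum energy included, is that of a perfect fluid with enthalpy $w=e+p>0$. Each phase has its own EoS $p(e)$, which is twice continuously differentiable with $0<c_s^2=\dd p/\dd e<1$ and is otherwise arbitrary.

The subscripts $O$ and $N$ refer to the bubble center and the unperturbed plasma, and $\Delta X\equiv X_N-X_O$. The subscripts $\pm$ refer to the front and back of the wall. For the fluid velocity $v$ we write $\gamma=(1-v^2)^{-1/2}$, $y=\operatorname{artanh}v$, and $\mu=(\xi-v)/(1-\xi v)$. The wall-frame velocities $\bar v_\pm$ are the values of $\mu$ on the two sides of the wall.

With the momentum density $m\equiv T^{tr}=w\gamma^2v$, one has $T^{tt}=e+mv$ and $T^{rr}=p+mv$. The conservation laws are
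\begin{align}
\partial_tT^{tt}+\partial_rm&=-Dm/r,\nonumber\\
\partial_tm+\partial_rT^{rr}&=-Dmv/r.\label{eq:cons}
\end{align}
The junction conditions at a front moving with velocity $\xi$ state that $m-\xi T^{tt}$ and $T^{rr}-\xi m$ do not jump. Therefore, the two fluxes
\begin{align}\label{eq:fluxes}
\cE\equiv e-m\left(\frac1\xi-v\right),\quad \cP\equiv p-m(\xi-v)
\end{align}
are continuous in $\xi$ across both the wall and the shock. They reduce to $e$ and $p$ where the fluid is at rest, and Eq.~\eqref{eq:cons} becomes
\begin{align}\label{eq:fluxODE}
\cE'=\frac{(D+1)m}{\xi^2},\quad \cP'=-m\left(1+\frac{Dv}{\xi}\right).
\end{align}
In smooth regions this is equivalent to the usual fluid equations of motion (EoMs)~\cite{Espinosa,General},
\begin{align}
\dd p&=w\mu\,\dd y,\label{eq:dp}\\
\frac{Dv}{\xi}&=\gamma^2(1-\xi v)\left(\frac{\mu^2}{c_s^2}-1\right)\frac{\dd v}{\dd\xi}.\label{eq:dv}
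\end{align}

We study the three standard modes~\cite{Espinosa,KSL,LM}. A detonation has a rarefaction wave with $\mu\geq c_s$ behind the wall and fluid at rest in front. A deflagration has fluid at rest behind the wall, and in front a compression wave with $\mu<c_s$ that ends in a compressive shock at $\xi=v_{sh}$. A hybrid has both waves, with $\bar v_+<\bar v_-=c_s$. For $D=0$, the waves consist of constant states and, behind the wall, a fan on which $\mu=c_s$.

We take such a profile as given. By Eqs.~\eqref{eq:dp} and~\eqref{eq:dv}, it has the following two properties, which are all that Sec.~\ref{sec:force} uses.

(i) One has $0\leq v<\xi$, with $v>0$ on some interval and $v=0$ near the center and beyond the outermost front.

(ii) The energy density is non-decreasing in $\xi$ behind the wall and non-increasing ahead of it, the shock included.

\section{Backreaction force}\label{sec:force}

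\subsection{Full backreaction force}

Let $F\equiv F_\mathrm{back}/A$ be the total backreaction force per unit area. The result of Refs.~\cite{WY,General} is
\begin{align}
F&=\int_0^1\dd\xi\left(-\frac{\dd w}{\dd\xi}+\frac{Dwv}{\xi(\xi-v)}+\frac{w\gamma^2}{\mu}\frac{\dd v}{\dd\xi}\right)\nonumber\\
&=p_O-p_N.\label{eq:old}
\end{align}
At a front, the last term of the integrand multiplies a delta function by a discontinuous function, and is defined by integrating along the first junction condition. This step can be avoided. Since $\cE$ and $\cP$ are continuous, Eq.~\eqref{eq:fluxODE} integrates directly to
\begin{align}
F&=\int_0^1\dd\xi\,m\left(1+\frac{Dv}{\xi}\right),\label{eq:sumP}\\
\Delta e&=(D+1)\int_0^1\dd\xi\,\frac{m}{\xi^2}.\label{eq:sumE}
\end{align}
These integrands are bounded and non-negative, and the fronts make no separate contribution. Property (i) then gives
\begin{align}\label{eq:sign}
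0<F<\Delta e.
\end{align}
In particular $\Delta w=\Delta e-F>0$. For every EoS, the center has a higher pressure and a lower enthalpy than the unperturbed plasma.

\subsection{Wall, sound-shell, and kinetic contributions}

To bring out the dependence on $v_w$, we separate the part of Eq.~\eqref{eq:sumP} that is linear in the flow. The idea is that of Lighthill's acoustic analogy~\cite{Lighthill}, in which the exact equations are treated as linear acoustics with sources. Fix any constant $0<c<1$ and define
\begin{align}
\theta\equiv c^2e-p,\quad U\equiv c^2\cE-\cP,\quad h\equiv\theta-U.
\end{align}
Up to normalization, $\theta$ is the pseudotrace of Ref.~\cite{Giese}. The function $U$ is continuous, and Eqs.~\eqref{eq:fluxes} and~\eqref{eq:fluxODE} give
\begin{align}
U'&=m\left[1+\frac{(D+1)c^2}{\xi^2}+\frac{Dv}{\xi}\right],\label{eq:U}\\
h&=m\left[\frac{c^2}{\xi}-\xi+(1-c^2)v\right]\nonumber\\
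&=\frac m\xi(1-\xi v)(c^2-\xi\mu).\label{eq:h}
\end{align}

We need a weight $g(\xi)$ that is smooth at $\xi=c$ and solves
\begin{align}\label{eq:gODE}
\left[1+\frac{(D+1)c^2}{\xi^2}\right]g-\left(\frac{c^2}{\xi}-\xi\right)g'=1.
\end{align}
It is given by
\begin{align}\label{eq:g}
g_D=\int_0^1\dd n\,\tau^{\frac{D+1}{2}},\quad \tau\equiv\frac{\xi^2n^2}{c^2(1-n^2)+\xi^2n^2}.
\end{align}
To check this, note that $\xi\partial_\xi\tau=n(1-n^2)\partial_n\tau=2\tau(1-\tau)$ and $c^2\tau/\xi^2=(1-\tau)n^2/(1-n^2)$. The operator in Eq.~\eqref{eq:gODE} thus maps $\psi=\tau^{(D+1)/2}$ to
\begin{align}
\psi\left[1+(D+1)\frac{1-\tau}{1-n^2}\right]=\partial_n(n\psi),
\end{align}
whose integral over $n$ is $1$. Equation~\eqref{eq:g} also shows that $0<g_D<1$ and $0<\xi g_D'\leq(D+1)g_D$. Explicitly,
\begin{align}
g_0&=\frac{\xi}{\xi+c},\qquad g_2=\frac{\xi^2}{(\xi+c)^2},\nonumber\\
g_1&=\frac{\xi^2}{c^2-\xi^2}\left[\frac{c\operatorname{arccosh}(c/\xi)}{\sqrt{c^2-\xi^2}}-1\right],
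\end{align}
where $g_1$ is continued analytically to $\xi\geq c$.

Since $g_D$ is continuous, the Stieltjes integral $\int g_D\,\dd\theta$ is unambiguous at the fronts. We insert $\theta=U+h$ and integrate by parts, using the vanishing of $h$ at both ends. With Eqs.~\eqref{eq:U}--\eqref{eq:gODE},
\begin{align}
\int g_D\,\dd\theta&=\int\dd\xi\,(g_DU'-g_D'h)\nonumber\\
&=\int\dd\xi\left\{m+mv\left[\frac{Dg_D}{\xi}-(1-c^2)g_D'\right]\right\}.
\end{align}
We subtract this from Eq.~\eqref{eq:sumP} and write $g_D=g_D(v_w)+[g_D-g_D(v_w)]$ in the Stieltjes integral. The bracket vanishes at the wall, and elsewhere $\dd\theta=(c^2-c_s^2)\dd e$. This proves our main formula,
\begin{align}\label{eq:main}
F=g_D(v_w)\,\Delta\theta+S+Q,
\end{align}
with the sound-shell and kinetic contributions
\begin{align}
S&=\int_{\xi\neq v_w}[g_D(v_w)-g_D(\xi)]\,(c_s^2-c^2)\,\dd e,\label{eq:S}\\
Q&=\int_0^1\dd\xi\,w\gamma^2v^2K_D,\label{eq:Q}\\
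K_D&=\frac{D(1-g_D)}{\xi}+(1-c^2)g_D'>0.
\end{align}
In $S$, the shock is crossed by holding $\xi=v_{sh}$ fixed while $e$ runs along the false-vacuum EoS. No approximation has been made. The first term depends on the profile only through its two end states, since $\Delta\theta=c^2\Delta e+F$.

\subsection{Bounds on the force and the wall velocity}

Let $c_{\min}$ and $c_{\max}$ be the extreme values of $c_s$ on the intervals $[e_O,e_-]$ of the true vacuum and $[e_N,e_+]$ of the false vacuum. An interval of zero length is omitted. By property (ii), the measure $[g_D(v_w)-g_D(\xi)]\,\dd e$ is non-negative on both sides of the wall. Hence $S\geq0$ for $c\leq c_{\min}$ and $S\leq0$ for $c\geq c_{\max}$, while $Q>0$ always.

For $c=c_{\min}$, we obtain $F>g_D(v_w)\Delta\theta$, or equivalently
\begin{align}\label{eq:lower}
\frac{p_O-p_N}{e_N-e_O}>\frac{c^2g_D(v_w)}{1-g_D(v_w)}=
\begin{cases}
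cv_w,&D=0,\\[2pt]
\dfrac{cv_w^2}{c+2v_w},&D=2.
\end{cases}
\end{align}
Writing $\sigma$ for the left-hand side, a planar wall therefore obeys $v_w<\sigma/c$ and a spherical wall obeys
\begin{align}\label{eq:vbound}
v_w<\frac{\sigma+\sqrt{\sigma^2+c^2\sigma}}{c}.
\end{align}
We will see in Sec.~\ref{sec:balance} that Eq.~\eqref{eq:lower} is sharp for every $c$, $v_w$, and $D$.

For an upper bound, define $\rho\equiv\sup(v/\xi)\leq1$. In any geometry $\xi K_D\leq D+1$, so Eq.~\eqref{eq:sumP} gives
\begin{align}\label{eq:Qbound}
Q\leq(D+1)\rho F.
\end{align}
For $D=2$, the inequality $\xi g_2'\leq2g_2$ improves this to $\xi K_2\leq2$. Then $Q$ is at most the second term $F_2=\int2mv\,\dd\xi/\xi$ of Eq.~\eqref{eq:sumP}, which satisfies $F_2\leq2\rho(F-F_2)$. Thus $Q\leq2\rho F/(1+2\rho)$, and for $c=c_{\max}$,
\begin{align}\label{eq:upper}
F\leq(1+2\rho)\,\frac{v_w^2}{(v_w+c)^2}\,\Delta\theta.
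\end{align}

\section{Hydrodynamic evaluations}\label{sec:slope}

We next evaluate the slope $\dd F/\dd v_w$ at fixed EoS and fixed unperturbed state. The calculation rests on the response of the fluxes to a change of $(p,y,\xi)$, which is derived in the Appendix. With $W\equiv w\gamma^2(1-\xi v)$ and
\begin{align}\label{eq:XY}
X\equiv\frac{\mu\,\dd p}{wc_s^2}-\dd y,\quad Y\equiv\frac{\dd p}{w}-\mu\,\dd y,
\end{align}
it reads
\begin{align}
\xi\,\dd\cE&=W(X-vY)+m\,\dd\xi/\xi,\nonumber\\
\dd\cP&=W(Y-vX)-m\,\dd\xi.\label{eq:var}
\end{align}

\subsection{Detonation}

The fluxes at a detonation wall equal $(e_N,p_N)$ for every $v_w$. Setting $\dd\cE=\dd\cP=0$ and $\xi=v_w$ in Eq.~\eqref{eq:var}, we find that the state behind the wall changes by
\begin{align}\label{eq:fixedflux}
X=-\gamma^2v\,\frac{\dd\xi}{\xi},\quad Y=\gamma^2\mu v\,\frac{\dd\xi}{\xi}.
\end{align}
In this subsection, unlabeled fluid variables are taken just behind the wall, except in integrals and EoMs.

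For a planar wall, the fan gives $\int_{p_O}^{p_-}\dd p/(wc_s)=y_-$. Writing $c_O$ for the sound speed at the center, we have
\begin{align}\label{eq:Riemann}
\frac{\dd F}{w_Oc_O}=\frac{\dd p}{wc_s}-\dd y=\frac{c_sX+Y}{c_s+\mu}.
\end{align}
For any EoS and $\mu>c_s$, it follows that
\begin{align}
\frac{\dd F}{\dd v_w}=w_Oc_O\,\frac{\gamma^2v}{v_w}\,\frac{\mu-c_s}{\mu+c_s}>0\qquad(D=0).
\end{align}

A spherical wall behaves differently. Let the true vacuum have a constant sound speed $c$, and set $q\equiv\mu^2/c^2-1$. In terms of $(y,\mu)$, Eq.~\eqref{eq:dv} reads
\begin{align}\label{eq:f}
\frac{\dd\mu}{\dd y}=f\equiv\frac{q(v+\mu)}{2v}-(1-\mu^2).
\end{align}
Since $\dd p=w\,\dd\ln T$, Eq.~\eqref{eq:dp} gives
\begin{align}\label{eq:H}
\ln T_O=\ln T_--H,\quad H(y_-,\mu_-)\equiv\int_0^{y_-}\mu\,\dd y,
\end{align}
where the integral follows the solution of Eq.~\eqref{eq:f} through $(y_-,\mu_-)$. With $G\equiv\partial H/\partial\mu_-$, one has $\dd H=\mu\,\dd y+G(\dd\mu-f\,\dd y)$, and so
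\begin{align}
\dd\ln T_O=Y-G(\dd\mu-f\,\dd y).
\end{align}
Equations~\eqref{eq:XY} and~\eqref{eq:fixedflux} give $\dd y=-\gamma^2v(q+2)\dd\xi/(q\xi)$. We also have $\dd\mu=(1-\mu^2)[\dd\xi/(1-\xi^2)-\dd y]$ and $\xi=(v+\mu)/(1+v\mu)$. Combining these,
\begin{align}\label{eq:slope}
\frac{\dd F}{\dd v_w}={}&w_O\gamma^2(1+v\mu)\nonumber\\
&\times\left[\frac{v\mu}{v+\mu}-\left(2+v\mu+\frac q2\right)G\right].
\end{align}

In the Appendix we prove that $G$ is continuous down to $\mu=c$ and obeys
\begin{align}\label{eq:Gbound}
G\geq\frac{v}{2+3q/2+(1+2/c^2)\mu v}.
\end{align}
At the Jouguet velocity $v_J$, one has $\mu=c$, $q=0$, and $v>0$. The bracket in Eq.~\eqref{eq:slope} is then at most
\begin{align}
-\frac{cv^3}{(v+c)[2+(c+2/c)v]}<0.
\end{align}
Therefore, for every transition strength, the force on a spherical bubble strictly decreases with $v_w$ in an interval just above $v_J$.

\subsection{Deflagration}

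Here the EoS and $D$ are arbitrary. We assume that the shock has nonzero strength and that the flow is strictly subsonic up to it, so that $v>0$ and $\mu<c_s$ on the closed interval $[v_w,v_{sh}]$.

On this interval the fluid state is locally a differentiable function of $(\cE,\cP,\xi)$. Equation~\eqref{eq:fluxODE} becomes the closed system $\cE'=(D+1)m/\xi^2$, $\cP'=-k\cE'$, where
\begin{align}
k\equiv\frac{\xi(\xi+Dv)}{D+1}.
\end{align}
Subscripts $\cE$, $\cP$, and $\xi$ will denote partial derivatives in these variables. Two of them have a definite sign in subsonic flow (see the Appendix):
\begin{align}
k_\xi&=\frac{2}{D+1}\left(\xi+\frac{Dvc_s^2}{c_s^2-\mu^2}\right)>0,\label{eq:kxi}\\
m_\cP&=\frac{\xi(1-c_s^2v^2)}{(1-\xi v)^2(c_s^2-\mu^2)}>0.\label{eq:mP}
\end{align}

The neighboring compression waves are labeled by $v_{sh}$ through the condition $(\cE,\cP)=(e_N,p_N)$ at $\xi=v_{sh}$. At fixed $\xi$, define
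\begin{align}
a\equiv-\frac{\partial\cE}{\partial v_{sh}},\quad Z\equiv\frac{\partial\cP}{\partial v_{sh}}-ka.
\end{align}
Differentiating the system with respect to $v_{sh}$ gives
\begin{align}
-Z'&=k_\xi\,a+k_\cP\cE'Z,\nonumber\\
-a'&=\frac{D+1}{\xi^2}\left[m_\cP Z+(km_\cP-m_\cE)a\right],
\end{align}
with $Z=0$ and $a=\cE'>0$ just behind the shock. Positive integrating factors remove the diagonal terms, and the off-diagonal coefficients are positive. The two rescaled unknowns therefore increase toward smaller $\xi$ as long as both are non-negative. This is the standard comparison argument for cooperative systems~\cite{Kamke}, and it shows that
\begin{align}\label{eq:positive}
a>0,\quad Z>0\quad\text{for }v_w\leq\xi<v_{sh}.
\end{align}

When both $v_{sh}$ and $v_w$ vary, the fluxes at the wall change by
\begin{align}\label{eq:wallvar}
\dd\cE=\cE'_+\dd v_w-a\,\dd v_{sh},\quad \dd\cP=-k\,\dd\cE+Z\,\dd v_{sh},
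\end{align}
with $k$ evaluated in front of the wall. For a deflagration these fluxes equal $(e_O,p_O)$, so the wall sits where $\cP$ equals the true-vacuum pressure at energy density $\cE$. The $\xi$-derivative of this condition is $-(c_O^2+k)\cE'_+\neq0$, and hence $v_w$ is a differentiable function of $v_{sh}$. Inserting $\dd F=\dd\cP=c_O^2\,\dd\cE$ in Eq.~\eqref{eq:wallvar} gives $\dd v_w/\dd v_{sh}>0$ and
\begin{align}\label{eq:defl}
\frac{\dd F}{\dd v_w}=\frac{c_O^2\,\cE'_+Z}{Z+(c_O^2+k)a}>0.
\end{align}
On every connected deflagration branch, the force thus determines the wall velocity uniquely.

\subsection{Hybrid}

Under the same assumption on the shock, Eqs.~\eqref{eq:positive} and~\eqref{eq:wallvar} also hold along a differentiable family of hybrids. We evaluate the planar case, in which $k=\xi^2$ and $\cE'_+=m_+/\xi^2$.

Behind the wall $\mu=c_s$, so $Y=c_sX$, and Eq.~\eqref{eq:Riemann} becomes $\dd F=w_Oc_OX$. Equating the flux variations~\eqref{eq:var} behind the wall with those in Eq.~\eqref{eq:wallvar}, we get
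\begin{align}
Z\,\dd v_{sh}&=\frac{2c_s(1-v^2)}{1+vc_s}\,WX,\\
(m_+-m_-)\,\dd v_w&=\xi(1-vc_s)WX+\xi^2a\,\dd v_{sh},
\end{align}
where $v$, $c_s$, and $W$ are taken behind the wall. The junction conditions imply $m_+>m_-$, see Eq.~\eqref{eq:mjump}. Hence $\dd F$ and $\dd v_w$ both have the sign of $\dd v_{sh}$. Together with the previous subsections, this proves that the planar force increases with $v_w$ in each of the three modes, for any EoS.

\section{Analytic evaluation results}

\subsection{The balance of forces}\label{sec:balance}

Let both phases have the same constant sound speed $c$, which includes the bag EoS at $c^2=1/3$. Then $\theta$ is constant in each phase and $S=0$. We define the strength factor by $\Delta\theta=\alpha_Nw_N$, in agreement with Refs.~\cite{WY,Strong}. For a spherical bubble, Eqs.~\eqref{eq:main} and~\eqref{eq:upper} give
\begin{align}\label{eq:closed}
F=\alpha_Nw_N\frac{v_w^2}{(v_w+c)^2}\,(1+\delta),\quad 0<\delta\leq2\rho.
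\end{align}
We now show that, in every mode and geometry,
\begin{align}\label{eq:rho}
\rho\leq\min\left\{1,\ \frac{2\sqrt{\alpha_N}}{c(1-c^2)}\right\}.
\end{align}

For a detonation, Eq.~\eqref{eq:detalpha} gives $\alpha_N\geq(1-c^2)v_-^2$. In the rarefaction wave $v\leq v_-$ and $\xi\geq c$, so $\rho\leq v_-/c$ and Eq.~\eqref{eq:rho} follows.

For a deflagration or hybrid, let $z\equiv1-\bar v_+/\bar v_-$. Since $\bar v_-\leq c$ and $w_+\geq w_N$, the junction condition~\eqref{eq:junction} implies $c^2z^2\leq\alpha_N$. Ahead of the wall, $\theta=\theta_N$ while $U$ increases to $\theta_N$. Thus $h\geq0$ there, and Eq.~\eqref{eq:h} gives $v_w\bar v_+\leq c^2$. A deflagration has $\bar v_+/v_w=1-z$, and a hybrid has $\bar v_+/v_w\geq\bar v_+^2/c^2=(1-z)^2$. In both cases,
\begin{align}
\frac{v_+}{v_w}=\frac{1-\bar v_+/v_w}{1-v_w\bar v_+}\leq\frac{2z}{1-c^2}.
\end{align}
Ahead of the wall, $v/\xi$ decreases with $\xi$. In the rarefaction wave of a hybrid, $\mu\geq c$ gives $v/\xi\leq(1-c/\xi)/(1-c\xi)\leq v_-/v_w<v_+/v_w$. Hence $\rho=v_+/v_w$, which completes the proof.

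The closed form in Eq.~\eqref{eq:closed} is therefore accurate within a factor of three for any $\alpha_N$. Its relative error is $O(\sqrt{\alpha_N})$ uniformly in $v_w$. This includes the hybrid range, where the linearized fluid profile~\cite{Ajmi} diverges. By Eq.~\eqref{eq:Qbound}, $F/[g_D(v_w)\Delta\theta]\to1$ as $\alpha_N\to0$ in all three geometries, so the bound~\eqref{eq:lower} cannot be improved.

For two constant sound speeds $c_+\geq c_-$ outside and inside the bubble, we choose $c=c_-$. Then $\Delta\theta$ is still fixed by the unperturbed state and $S\geq0$. The bound $F>g_D(v_w)\Delta\theta$ can again be evaluated without solving for the profile.

As a check, for $v_w\ll c$ the weights $g_{0,1,2}(v_w)$ reduce to $v_w/c$, $(v_w/c)^2[\ln(2c/v_w)-1]$, and $(v_w/c)^2$. These reproduce the terms linear in $\alpha_N$ in Eqs.~(36)--(38) of Ref.~\cite{Strong}. For $D=1,2$, the remaining term $\alpha_N^2w_Nv_w^2/(2c^4)$ found there is the leading value of $Q$ on the slow-wall profile $v=(\alpha_Nv_w/c^2)(v_w/\xi)^D$.

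Equation~\eqref{eq:closed} also shows that the spherical force need not determine $v_w$. As $\alpha_N\to0$, one has $v_J\to c$, so $F/(\alpha_Nw_N)$ tends to $1/4$ at $v_w=v_J$ and to $(1+c)^{-2}>1/4$ at $v_w=1$. Since $F$ is continuous and initially decreases above $v_J$, every sufficiently weak transition admits distinct detonations with the same force.

\subsection{Ultra-relativistic behavior}

We now take the bag EoS and $D=2$, for which
\begin{align}
F=\frac34\alpha_Nw_N-\frac14\Delta w.
\end{align}
The fit of Ref.~\cite{WY} for $v_w\to1$ is
\begin{align}\label{eq:fit}
\frac{\Delta w}{w_N}\simeq\frac{(4/5)\alpha_N}{(2/3)+\alpha_N}.
\end{align}
In this limit $\mu_-\to1$ and $v_-\to3\alpha_N/(2+3\alpha_N)$, so $\rho\leq v_-/c=O(\alpha_N)$. Equation~\eqref{eq:closed} then gives
\begin{align}
\frac{F}{w_N}&=\left(3-\frac{3\sqrt3}{2}\right)\alpha_N+O(\alpha_N^2),\nonumber\\
\frac{\Delta w}{w_N}&=(6\sqrt3-9)\,\alpha_N+O(\alpha_N^2).\label{eq:weak}
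\end{align}
The exact coefficient $6\sqrt3-9\approx1.39$ replaces the value $1.2$ implied by Eq.~\eqref{eq:fit}.

For a strong transition, the flow near the wall was studied in Refs.~\cite{LMUR,Jinno}, but here we must follow it to the center. We allow any $v_J\leq v_w\leq1$ and rewrite Eq.~\eqref{eq:f} as
\begin{align}
\frac{\dd\mu}{\dd y}=R(\mu)(\mu-\mu_*)+\frac{q\mu}{2}(\coth y-1),
\end{align}
where
\begin{align}
\mu_*=\frac{\sqrt{10}-1}{3},\quad R=\frac{(1+\mu)(3\mu+1+\sqrt{10})}{2}.
\end{align}
The solution stays in the strip $c\leq\mu\leq1$ (see the Appendix), where $R>4$ and $0\leq q\mu\leq2$. For $y_->1$, dividing by $R$ and integrating gives
\begin{align}
\left|\int_1^{y_-}(\mu-\mu_*)\,\dd y\right|\leq\frac{1-c}{4}+\frac14\int_1^\infty(\coth y-1)\,\dd y.
\end{align}
The right-hand side is below $0.15$, and the range $y<1$ contributes at most $1-\mu_*<0.28$. For every detonation, therefore,
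\begin{align}
|H-\mu_*y_-|<\frac12.
\end{align}

Equation~\eqref{eq:detalpha} implies $3\alpha_N/4\leq\gamma_-^2\leq1+3\alpha_N/2$. By Eq.~\eqref{eq:detw} and $e^{2y}=\gamma^2(1+v)^2$, both $w_-/w_N$ and $e^{2y_-}$ lie between fixed positive multiples of $\gamma_-^2$. Since $w_O=w_-e^{-4H}$, there are positive numerical constants $C_{1,2}$ such that
\begin{align}\label{eq:strong}
C_1\alpha_N^{-\beta}\leq\frac{w_O}{w_N}\leq C_2\alpha_N^{-\beta}
\end{align}
for all $\alpha_N\geq1$ and $v_J\leq v_w\leq1$, with
\begin{align}
\beta=2\mu_*-1=\frac{2\sqrt{10}-5}{3}\approx0.44.
\end{align}
Thus $\Delta w/w_N$ tends to $1$ rather than $4/5$, and $F/w_N=3\alpha_N/4-1/4+O(\alpha_N^{-\beta})$. Equation~\eqref{eq:fit} should be read as an interpolation at moderate $\alpha_N$. At fixed numbers of degrees of freedom, the plasma behind the wall is heated to $T_-/T_N\sim\alpha_N^{1/4}$, while the center cools to $T_O/T_N\sim\alpha_N^{-\beta/4}$.

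\section{Conclusions}

We have replaced the integral~\eqref{eq:old} for the total backreaction force by the exact decomposition~\eqref{eq:main}, which displays the wall velocity explicitly and holds for any barotropic EoS. It gives a sharp upper bound on $v_w$ in terms of the two end states and the smallest sound speed. For a constant sound speed, it gives a single closed form for deflagrations, hybrids, and detonations, with a controlled error.

The program of inferring $v_w$ from the phase pressure difference~\cite{LWY,Strong} extends beyond the non-relativistic limit on every deflagration branch and in each planar mode. It does not extend to all spherical bubbles, because the force decreases just above the Jouguet velocity. The weak and strong limits of the ultra-relativistic force are given by Eqs.~\eqref{eq:weak} and~\eqref{eq:strong}.

\section{Discussions}

The force studied here includes the sound shell and the shock, and it differs from the local friction on the wall~\cite{Bounds}. Our results relate $v_w$ to the state inside the bubble, which can be read off from a simulation. They do not separate the thermal force from the friction force, and a prediction of $v_w$ still requires microphysics at the wall. They also concern a single bubble before collisions.

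The derivation of Eq.~\eqref{eq:main} does not use the direction of the flow, so it applies to the inverse and mixed profiles of Ref.~\cite{Barni} as well. The inequalities need properties (i) and (ii), which those profiles violate. We have not determined the sign of the slope for curved hybrids or cylindrical detonations. For spherical detonations it is given by Eq.~\eqref{eq:slope}, whose sign we have established only near $v_J$.

\appendix

\section{Hydrodynamics}

\subsection{Junction conditions}

In the wall frame, $j=w\bar v/(1-\bar v^2)$ and $\Pi=j\bar v+p$ are continuous. On each side $e=j/\bar v-\Pi$ and $p=\Pi-j\bar v$, so that
\begin{align}
\theta&=j\left(\frac{c^2}{\bar v}+\bar v\right)-(1+c^2)\Pi,\\
e-p&=j\left(\frac1{\bar v}+\bar v\right)-2\Pi.
\end{align}
With $\alpha_+\equiv(\theta_+-\theta_-)/w_+$, the jump of the first relation is the familiar condition~\cite{Espinosa,Giese}
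\begin{align}\label{eq:junction}
(\bar v_--\bar v_+)(c^2-\bar v_+\bar v_-)=\alpha_+\bar v_-(1-\bar v_+^2).
\end{align}
Since $\cE-\cP=e-p-m(1/\xi-\xi)$ is continuous, the jump of the second relation gives
\begin{align}\label{eq:mjump}
m_+-m_-=\frac{jv_w}{1-v_w^2}\,\frac{(\bar v_--\bar v_+)(1-\bar v_+\bar v_-)}{\bar v_+\bar v_-},
\end{align}
which is positive for $\bar v_+<\bar v_-$.

For a detonation with a constant interior sound speed $c$, we have $\alpha_+=\alpha_N$, $\bar v_-=\mu$, and $\bar v_+=(v+\mu)/(1+v\mu)$, with $v$ and $\mu$ taken behind the wall. Equation~\eqref{eq:junction} and the continuity of $j$ become
\begin{align}
\alpha_N&=\gamma^2v\left[\mu-\frac{c^2}{\mu}+(1-c^2)v\right],\label{eq:detalpha}\\
\frac{w_-}{w_N}&=\frac{\gamma^2(v+\mu)(1+v\mu)}{\mu}.\label{eq:detw}
\end{align}

\subsection{Variation of the fluxes}

Using $\dd e=\dd p/c_s^2$, one finds
\begin{align}
\dd T^{tt}&=\gamma^2(c_s^{-2}+v^2)\,\dd p+2m\,\dd y,\nonumber\\
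\dd T^{rr}&=\gamma^2(1+v^2c_s^{-2})\,\dd p+2m\,\dd y,\nonumber\\
\dd m&=\gamma^2v(1+c_s^{-2})\,\dd p+w\gamma^2(1+v^2)\,\dd y.\label{eq:dm}
\end{align}
Inserting these in $\cE=T^{tt}-m/\xi$ and $\cP=T^{rr}-\xi m$ gives Eq.~\eqref{eq:var}. For $\mu\neq c_s$, Eq.~\eqref{eq:XY} is inverted by
\begin{align}\label{eq:inverse}
\frac{\dd p}{w}=\frac{c_s^2(Y-\mu X)}{c_s^2-\mu^2},\quad \dd y=\frac{\mu Y-c_s^2X}{c_s^2-\mu^2},
\end{align}
so the state is locally a function of $(\cE,\cP,\xi)$.

At fixed $\cE$ and $\cP$, Eqs.~\eqref{eq:fixedflux} and~\eqref{eq:inverse} give
\begin{align}
v_\xi=\frac v\xi\,\frac{c_s^2+\mu^2}{c_s^2-\mu^2},
\end{align}
from which Eq.~\eqref{eq:kxi} follows. At fixed $\cE$ and $\xi$, Eq.~\eqref{eq:var} gives $X=vY$ and $Y=\gamma^2\dd\cP/W$. Then Eqs.~\eqref{eq:dm} and~\eqref{eq:inverse} yield
\begin{align}
\dd m=w\gamma^2Y\,\frac{(v+\mu)(1-c_s^2v^2)}{c_s^2-\mu^2}.
\end{align}
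This is Eq.~\eqref{eq:mP}, because $\gamma^2(v+\mu)=\xi/(1-\xi v)$.

\subsection{Rarefaction wave}

In Eq.~\eqref{eq:f}, $f<0$ at $\mu=c$ and $f>0$ at $\mu=1$. A solution starting in the strip $c\leq\mu\leq1$ therefore remains there as $y$ decreases to zero. In this strip,
\begin{align}
L\equiv\frac{\partial f}{\partial\mu}=\frac{\mu(v+\mu)}{c^2v}+\frac{q}{2v}+2\mu>0.
\end{align}
The response of $\mu(y)$ to its value at the wall is $I(y)=\exp(-\int_y^{y_-}L\,\dd y')$, which lies in $(0,1]$. By dominated convergence, $H$ is continuously differentiable up to the edges of the strip, and $G=\int_0^{y_-}I\,\dd y$.

To prove Eq.~\eqref{eq:Gbound}, let
\begin{align}
G_0\equiv\frac v\Omega,\quad \Omega\equiv2+\frac32q+\lambda\mu v,\quad \lambda\equiv1+\frac2{c^2}.
\end{align}
With a dot for $\dd/\dd y$ along the solution,
\begin{align}\label{eq:barrier}
\Omega^2(1-\dot G_0-LG_0)=v\dot\Omega+\Omega(\Omega-M),
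\end{align}
where $M\equiv1-v^2+vL$. Direct substitution gives
\begin{align}
\Omega-M&=(c^{-2}-1)\mu v+v^2>0,\\
v\dot\Omega&=\left(\frac{3\mu}{c^2}+\lambda v\right)vf+\lambda\mu v(1-v^2).
\end{align}
Using $f\geq-(1-c^2)$ and $\Omega\geq2+\lambda\mu v$, the right-hand side of Eq.~\eqref{eq:barrier} is at least
\begin{align}
(2+c^{-2})\mu v+2v^2+\lambda(1-c^2)qv^2>0.
\end{align}
Hence $\dd(IG_0)/\dd y=I(\dot G_0+LG_0)<I$. We integrate from $0$ to $y_-$, noting that $IG_0\to0$ at the lower end and $I=1$ at the upper end. This gives $G>G_0(y_-)$ and proves Eq.~\eqref{eq:Gbound}.

\end{document}
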